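\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{innermain}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnermain{#1}\innermain}{\endinnermain}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{End-faithful spanning trees have no local characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halin conjectured that every connected graph has an end-faithful spanning tree. Since this was disproved, the problem has been to characterise the graphs that have one. We show that this problem encodes the satisfiability of arbitrary infinite propositional formulas, and we determine how far it is from being local.

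The least cardinal $\kappa$ such that end-faithful spanning trees in almost all subgraphs of order less than $\kappa$ guarantee one in the whole graph is the least supercompact cardinal; if there is no supercompact cardinal, then there is no such~$\kappa$. The graphs of order continuum with an end-faithful spanning tree form a complete analytic set, so the remaining graphs cannot be described by obstructions that are checked on countable sets. Finally, no rank function whose steps inspect only normally spanned sets, or sets of bounded size, characterises the graphs with an end-faithful spanning tree. All three results also hold for rayless spanning trees. The last one answers two questions of B\"urger and Kurkofka in the negative for all such ranks.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Halin~\cite{halin64} proved in 1964 that every countable connected graph has an end-faithful spanning tree, and he conjectured the same for connected graphs of any order. Here a spanning tree $T$ of a graph $G$ is \emph{end-faithful} if every end of $G$ includes exactly one end of~$T$. Seymour and Thomas~\cite{ST} and, independently, Thomassen~\cite{Thomassen} refuted the conjecture. This left the task of characterising the graphs that do have such a tree, which we call \emph{Halin's problem}. We show that Halin's problem is universal: it encodes the satisfiability problem for propositional formulas of any size. We also show, in senses made precise below, that it reduces to graphs of bounded order if and only if a supercompact cardinal exists, and that neither a duality theorem nor a local rank function can solve it.

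Progress on Halin's problem has come mainly in the form of sufficient conditions. Normal spanning trees are end-faithful, and theorems of Jung~\cite{Jung} and Pitz~\cite{Pitz} describe the graphs that have one. Polat~\cite{Polat} found an end-faithful spanning tree in every connected graph that contains no subdivision of the $\aleph_1$-branching tree~$T_{\aleph_1}$. B\"urger and Kurkofka~\cite{BK} unified these two conditions: it is enough that the graph has a rayless tree-decomposition into normally spanned parts. Other authors changed the goal. Carmesin~\cite{Carmesin} represents only the undominated ends, and Kurkofka and Pitz~\cite{KP} replace trees with order trees.

A twin problem asks which graphs have a rayless spanning tree. \v{S}ir\'a\v{n}~\cite{Siran} conjectured that a connected graph has one if all its ends are dominated, and the example of Seymour and Thomas refutes this too. The closest precursor of our results is Komj\'ath's theorem~\cite{Komjath} that, under Martin's axiom, every infinitely connected graph of order less than $\fc:=2^{\aleph_0}$ has a rayless spanning tree. As the example of Seymour and Thomas has order~$\fc$, this showed that set theory matters for graphs of order~$\aleph_1$. All our results are theorems of ZFC.

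We first ask whether Halin's problem can be reduced to small graphs. Complete graphs have end-faithful spanning trees, so the property is not inherited by connected subgraphs, and one should test only subgraphs that are suitably closed. Let $\kappa$ be an uncountable cardinal. In the spirit of Kueker~\cite{Kueker}, say that \emph{almost all subgraphs of $G$ of order less than $\kappa$} have some property if there are countably many finitary operations on $V(G)$ such that $G[W]$ has this property for every non-empty set $W\subset V(G)$ of size less than $\kappa$ that is closed under these operations.

\begin{mainthm}{1}
For an uncountable cardinal $\kappa$, these three statements are equivalent:
\begin{enumerate}
\item a connected graph has an end-faithful spanning tree whenever almost all its subgraphs of order less than $\kappa$ have one;
\item a connected graph has a rayless spanning tree whenever almost all its subgraphs of order less than $\kappa$ have one;
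\item some cardinal $\delta\le\kappa$ is supercompact.
\end{enumerate}
This remains true if \emph{(i)} and \emph{(ii)} are restricted to infinitely connected graphs.
\end{mainthm}

\noindent Almost all countable subgraphs of a connected graph are connected. So for $\kappa=\aleph_1$, statement~(i) is exactly Halin's conjecture. The statement gets weaker as $\kappa$ grows, and Theorem~1 finds the point at which it becomes true. It still fails at $\aleph_\omega$, at $\fc^+$, and at the least measurable cardinal if there is one. In G\"odel's constructible universe it fails for every~$\kappa$. For comparison, the corresponding principle for countable chromatic number already holds at a strongly compact cardinal. See Lambie-Hanson and Rinot~\cite{LHR} for reflection of chromatic and colouring numbers, and Feller and Holy~\cite{FH} for characterisations of large cardinals by list colourings.

Our second main result concerns duality theorems. A model for these is the theorem of Seymour and Thomas~\cite{STtrees} that every graph either contains a subdivision of $T_{\aleph_1}$ or has a rayless tree-decomposition into countable parts. Both outcomes provide a certificate whose validity can be expressed by quantifying over countable sets. For graphs of order~$\fc$, call a property \emph{analytic} if it asserts the existence of such a certificate of size at most~$\fc$. An analytic property is \emph{complete} if every analytic property can be translated into it in such a way that each adjacency in the output depends on only countably many bits of the input. These are infinite analogues of NP and of NP-completeness; the formal definitions are in Section~\ref{sec:analytic}.

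\begin{mainthm}{2}
Among the graphs on a fixed set of $\fc$ vertices, those with an end-faithful spanning tree form a complete analytic set, and so do those with a rayless spanning tree. The complements of these two sets are not analytic.
\end{mainthm}

\noindent Thus no certificate of this kind, be it a subgraph, a minor, a colouring or a decomposition, can describe the counterexamples to Halin's conjecture. This is so already at the order of the example of Seymour and Thomas.

Our third main result concerns ranks. Schmidt's rank~\cite{Schmidt} is defined by repeatedly deleting a finite set of vertices and passing to a component. B\"urger and Kurkofka obtained their theorem from the \emph{normal rank}, in which normally spanned sets are deleted instead. They asked whether the normal rank can be generalised so as to characterise the graphs with an end-faithful spanning tree, and whether it can be generalised so as to characterise, among the graphs with only dominated ends, those with a rayless spanning tree~\cite[Outlook]{BK}. In Section~\ref{sec:ranks} we define \emph{local ranks}. Their steps may choose normally spanned sets and sets of size up to any fixed cardinal, subject to any rules that can be checked by inspecting further sets of this kind. Schmidt's rank, the $\kappa$-ranks of~\cite{BK} and the normal rank are all local.

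\begin{mainthm}{3}
No local rank characterises the infinitely connected graphs that have an end-faithful spanning tree, and none characterises those that have a rayless spanning tree.
\end{mainthm}

\noindent The end of an infinitely connected graph is dominated, so both questions have a negative answer for local ranks. The questions leave open what counts as a generalisation, and Theorem~3 does not cover ranks or other characterisations that quantify over arbitrary vertex sets. It shows that a characterisation by a rank has to go beyond the local ones.

Section~\ref{sec:tools} collects the results that we quote. In Section~\ref{sec:layered} we turn set systems into graphs whose spanning trees we can control completely, and in Section~\ref{sec:sat} we turn formulas into set systems. Theorems~1, 2 and~3 are proved in Sections~\ref{sec:small}, \ref{sec:analytic} and~\ref{sec:ranks}, respectively.

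\section{Tools and terminology}\label{sec:tools}

\noindent We follow Diestel~\cite{Diestel} for graphs and Kanamori~\cite{Kanamori} for set theory.

Two rays of a graph lie in the same \emph{end} if there are infinitely many disjoint paths between them. The ends of a rooted tree correspond bijectively to its \emph{rooted rays}, the rays that start at the root. An infinite graph is \emph{infinitely connected} if it stays connected when finitely many vertices are deleted. Such a graph has exactly one end, and every vertex dominates this end. A spanning tree of it is end-faithful if and only if it has exactly one end.

A vertex set $U$ is \emph{dispersed} in $G$ if $G$ contains no comb with all its teeth in~$U$. Equivalently, every ray can be separated from $U$ by finitely many vertices. In an infinitely connected graph, the dispersed sets are therefore just the finite sets. A vertex set is \emph{normally spanned} if it lies in a normal tree of~$G$. All we need to know about such sets is the following.

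\begin{theorem}[Jung~\cite{Jung}]\label{thm:jung}
The normally spanned vertex sets of a connected graph are the countable unions of dispersed sets.
\end{theorem}

The next lemma is the standard fact that an inverse limit of non-empty finite sets is non-empty.

\begin{lemma}\label{lem:compact}
For every finite subset $F$ of a set $\Phi$, let $Q(F)$ be a non-empty finite set of maps with domain~$F$. Suppose that $p\rest F'\in Q(F')$ whenever $p\in Q(F)$ and $F'\subset F$. Then there is a map $w$ with domain $\Phi$ such that $w\rest F\in Q(F)$ for all finite $F\subset\Phi$.
\end{lemma}

We write $V_\alpha$ for the levels of the cumulative hierarchy and $H(\theta)$ for the collection of all sets of hereditary size less than~$\theta$. Both are viewed as structures with the relation~$\in$. The letter $\theta$ always denotes a regular cardinal so large that $H(\theta)$ contains all the objects under discussion together with their power sets. The notation $M\prec H(\theta)$ means that $M$ is an elementary submodel.

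\begin{lemma}\label{lem:skolem}
Let $U,a_1,\dots,a_n\in H(\theta)$ with $U\neq\emptyset$. There are countably many finitary operations on $U$ such that every non-empty set $W\subset U$ closed under them equals $M\cap U$ for some $M\prec H(\theta)$ with $a_1,\dots,a_n\in M$ and $|M|=|W|+\aleph_0$.
\end{lemma}

\begin{proof}
Expand $H(\theta)$ by constants for the $a_i$ and by Skolem functions, and fix $u_0\in U$. Every term $t$ of this countable language defines an operation on~$U$: send $\bar u$ to $t(\bar u)$ if this lies in~$U$, and to $u_0$ otherwise. If $W$ is closed under these operations, its Skolem hull $M$ is as required.
\end{proof}

A cardinal $\delta$ is \emph{supercompact} if for every cardinal $\lambda\ge\delta$ there is an elementary embedding $j$ of the universe into a transitive class $N$ such that $j$ has critical point~$\delta$, $j(\delta)>\lambda$, and $N$ contains all $\lambda$-sequences of its elements.

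\begin{theorem}[Magidor~\cite{Magidor}; see also~{\cite[Section~3]{Bagaria}}]\label{thm:magidor}
Let $\kappa$ be a cardinal. Suppose that for every ordinal $\eta\ge\kappa$ there are an ordinal $\xi<\kappa$ and an elementary embedding $V_\xi\to V_\eta$. Then some cardinal $\delta\le\kappa$ is supercompact.
\end{theorem}

\section{Layered graphs}\label{sec:layered}

\noindent The counterexamples in~\cite{ST,Thomassen} defeat all spanning trees by repeatedly attaching new vertices to infinite sets of old ones. We use the same idea, but we let a set system prescribe where the new vertices are attached. This gives an exact criterion for when the construction succeeds.

A \emph{set system} is a pair $\cH=(X,(E_i)_{i\in I})$ of an infinite set $X$ and a family of infinite subsets of~$X$, its \emph{members}. A \emph{cofinal colouring} of $\cH$ is a map $f$ from $X$ to a limit ordinal $\beta$ such that $f[E_i]$ is cofinal in $\beta$ for every $i\in I$. For $\beta=\omega$ this is a map $X\to\N$ that is unbounded on every member.

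\begin{lemma}\label{lem:colourings}
Let $\cH=(X,(E_i)_{i\in I})$ be a set system.
\begin{enumerate}
\item If there is an infinite cardinal $\lambda$ with $|I|\le\lambda\le|E_i|$ for all $i\in I$, then $\cH$ has a cofinal colouring.
\item If $\cH$ has a cofinal colouring and a countable member, then some map $X\to\N$ is unbounded on every member.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is Bernstein's classical argument. Enumerate $I\times\N$ in order type at most $\lambda$ and recursively choose distinct elements $x_{i,n}\in E_i$. Give $x_{i,n}$ colour~$n$, and give all other elements colour~$0$.

(ii) Let $f\colon X\to\beta$ be a cofinal colouring. The countable member shows that $\beta$ has a cofinal sequence $\beta_0<\beta_1<\cdots$. The map $x\mapsto\min\{\,n\mid f(x)\le\beta_n\,\}$ is unbounded on every member.
\end{proof}

The \emph{layered graph} $L(\cH)$ has vertex set $I^{<\omega}\times X$, where $I^{<\omega}$ is the set of finite sequences in~$I$. Its \emph{layers} are the sets $X_s:=\{s\}\times X$ with $s\in I^{<\omega}$. Its edges are the following:
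\begin{itemize}
\item any two vertices of the \emph{bottom layer} $X_\emptyset$ are adjacent;
\item for all $s\in I^{<\omega}$ and $i\in I$, every vertex of $X_{s\cat i}$ is adjacent to every vertex of $\{s\}\times E_i$.
\end{itemize}
After deleting finitely many vertices we can still descend from any vertex to the bottom layer, because all the $E_i$ are infinite. So $L(\cH)$ is infinitely connected. The union of the layers whose index extends $s\cat i$ has neighbourhood $\{s\}\times E_i$. Hence
\begin{equation}\label{eq:sep}
\text{every path from $X_{s\cat i}$ to the bottom layer meets $\{s\}\times E_i$.}
\end{equation}

\begin{theorem}\label{thm:layered}
For a set system $\cH$, these four statements are equivalent:
\begin{enumerate}
\item $L(\cH)$ has an end-faithful spanning tree;
\item $L(\cH)$ has a rayless spanning tree;
\item $L(\cH)$ has a spanning tree with at most countably many ends;
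\item $\cH$ has a cofinal colouring.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cH=(X,(E_i)_{i\in I})$. Since $L(\cH)$ has just one end, both (i) and (ii) imply~(iii).

We show that (iv) implies (i) and~(ii). Let $f$ be a cofinal colouring, and let $T_0$ be any rooted spanning tree of the bottom layer. For every vertex $(s\cat i,x)$ choose $y\in E_i$ with $f(y)>f(x)$, and add the edge between $(s\cat i,x)$ and $(s,y)$ to~$T_0$. The result is a spanning tree $T$ of~$L(\cH)$. A rooted ray of $T$ that leaves the bottom layer climbs one layer in each further step, and the value of $f$ decreases in each of these steps. This is impossible, so $T$ has the same rooted rays as~$T_0$. If we take a star for~$T_0$, then $T$ is rayless. If we take a ray and join all other vertices of the bottom layer to its first vertex, then $T$ has exactly one end.

It remains to show that (iii) implies~(iv). By Lemma~\ref{lem:colourings}~(i) we may assume that $I$ is uncountable. Let $T$ be a spanning tree as in~(iii), rooted in the bottom layer, and let $Z$ be the set of vertices on its rooted rays. Then $Z$ is countable. So there is some $i_0\in I$ such that $Z$ avoids all the layers whose index begins with~$i_0$. Let $S$ be the set of these indices.

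No ray of $T$ runs upwards from a vertex $v\notin Z$, and the children of such a vertex are not in~$Z$ either. We may therefore define ordinals $\rho(v)$ for all $v\notin Z$ by the well-founded recursion
\[
\rho(v):=\sup\{\,\rho(u)+1\mid u\text{ is a child of }v\text{ in }T\,\}.
\]
For $s\in S$ and $i\in I$ put $\beta(s,i):=\sup\{\,\rho(s,y)\mid y\in E_i\,\}$. Choose $s\in S$ and $i\in I$ so that $\beta:=\beta(s,i)$ is as small as possible, and define $f(x):=\rho(s\cat i,x)$ for $x\in X$.

By~\eqref{eq:sep}, every vertex $(s\cat i,x)$ has a proper ancestor $(s,y)$ in $T$ with $y\in E_i$. Thus $f(x)<\rho(s,y)\le\beta$ for all $x\in X$. On the other hand, the choice of $\beta$ gives
\[
\sup f[E_j]=\beta(s\cat i,j)\ge\beta\qquad\text{for all }j\in I.
\]
Hence $\beta$ is a limit ordinal and $f\colon X\to\beta$ is a cofinal colouring.
\end{proof}

For example, the system of all countably infinite subsets of $\omega_1$ has no cofinal colouring, by Lemma~\ref{lem:colourings}~(ii). Its layered graph is a counterexample to Halin's conjecture of order~$\fc$.

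\section{Satisfiability}\label{sec:sat}

\noindent In this section we construct, for every formula, a layered graph that has an end-faithful spanning tree if and only if the formula is satisfiable. The difficulty is that a cofinal colouring is only ever required to take large values, so no member of a set system can directly forbid two choices from being made together. We will extract a consistent choice by a limit argument.

A \emph{literal} is a propositional variable or the negation of one. A \emph{clause} is any set of literals, and a \emph{formula} is any set of clauses. A formula is \emph{satisfiable} if some assignment of truth values makes at least one literal in each of its clauses true. A \emph{selection} for a set $F$ of clauses is a map $p$ on $F$ such that $p(C)\in C$ for all $C\in F$ and no value of $p$ is the negation of another. A formula is satisfiable if and only if it has a selection.

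For a finite set $F$ of clauses, let $P(F)$ be the set of all selections for~$F$. A \emph{weight} is a pair $(F,g)$ of a finite set $F$ of clauses, its \emph{support}, and a map $g\colon P(F)\to\N$. A set $E$ of weights is \emph{heavy} if the following holds for every $k\in\N$:
\begin{equation}\label{eq:heavy}
\begin{minipage}{0.8\textwidth}
some weight in $E$ has a support $F$ such that for every $p\in P(F)$ there is a weight $(F',g)\in E$ with $F'\subset F$ and $g(p\rest F')\ge k$.
\end{minipage}
\end{equation}
This definition does not refer to a formula. Supersets of heavy sets are heavy. Since $P(\emptyset)$ has exactly one element, the weights with empty support form a countably infinite heavy set, which we denote by~$E_0$.

Given a formula $\Phi$, let $X(\Phi)$ be the set of all weights whose support is a subset of~$\Phi$. Let $\cE(\Phi)$ be the set of all infinite heavy subsets of~$X(\Phi)$. We view $(X(\Phi),\cE(\Phi))$ as a set system in which every member is its own index, and we write $G(\Phi)$ for its layered graph.

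\begin{lemma}\label{lem:forward}
If $w$ is a selection for a formula $\Phi$, then the map $c_w\colon X(\Phi)\to\N$ given by $c_w(F,g):=g(w\rest F)$ is unbounded on every heavy subset of~$X(\Phi)$.
\end{lemma}

\begin{proof}
Given a heavy set and $k\in\N$, apply~\eqref{eq:heavy} with $p=w\rest F$.
\end{proof}

\begin{lemma}\label{lem:backward}
Let $\Phi$ be a formula with an infinite clause. If some map $c\colon X(\Phi)\to\N$ is unbounded on every infinite heavy subset of~$X(\Phi)$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
An infinite clause gives rise to uncountably many weights. So the sets
\[
A_n:=\{\,x\in X(\Phi)\mid c(x)\le n\,\}
\]
are infinite for all large~$n$, and we consider only such~$n$. As $c$ is bounded on~$A_n$, the set $A_n$ is not heavy. Choose $k_n\in\N$ so that \eqref{eq:heavy} fails for $E=A_n$ and $k=k_n$. For finite $F\subset\Phi$ put
\[
Q_n(F):=\{\,p\in P(F)\mid g(p\rest F')<k_n\text{ for all }(F',g)\in A_n\text{ with }F'\subset F\,\}.
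\]
These sets have the following three properties.
\begin{enumerate}[label=(\alph*)]
\item If $p\in Q_n(F)$ and $F'\subset F$, then $p\rest F'\in Q_n(F')$.
\item For every $F$, the set $Q_n(F)$ is non-empty for all large~$n$.
\item For every $F$ there is some $m$ such that $\bigcup_{n\ge m}Q_n(F)$ is finite.
\end{enumerate}

Property~(a) is immediate from the definition. For~(b), take any weight with support~$F$. It lies in $A_n$ for all large~$n$, and for these $n$ the failure of~\eqref{eq:heavy} says that $Q_n(F)\neq\emptyset$.

Suppose that (c) fails for some~$F$. Then we can choose integers $n_0<n_1<\cdots$ and pairwise distinct selections $p_\ell\in Q_{n_\ell}(F)$ for $\ell\in\N$. Define $g\colon P(F)\to\N$ by $g(p_\ell):=k_{n_\ell}$ for all~$\ell$, and let $g$ be zero elsewhere. The weight $(F,g)$ lies in $A_{n_\ell}$ for some~$\ell$. But then $p_\ell\in Q_{n_\ell}(F)$ implies $g(p_\ell)<k_{n_\ell}$, a contradiction. This proves~(c).

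Now let $Q(F)$ consist of the selections that lie in $Q_n(F)$ for infinitely many~$n$. By (b) and~(c), the set $Q(F)$ is non-empty and finite. By~(a), restriction maps $Q(F)$ into $Q(F')$ whenever $F'\subset F$. So Lemma~\ref{lem:compact} yields a map on $\Phi$ all of whose finite restrictions are selections. This map is a selection for~$\Phi$.
\end{proof}

\begin{theorem}\label{thm:sat}
Let $\Phi$ be a formula with an infinite clause. If $\Phi$ is satisfiable, then the infinitely connected graph $G(\Phi)$ has both an end-faithful spanning tree and a rayless spanning tree. Otherwise it has neither.
\end{theorem}

\begin{proof}
The set system $(X(\Phi),\cE(\Phi))$ has the countable member~$E_0$. By Lemmas~\ref{lem:colourings}~(ii), \ref{lem:forward} and~\ref{lem:backward}, it has a cofinal colouring if and only if $\Phi$ is satisfiable. Now apply Theorem~\ref{thm:layered}.
\end{proof}

\section{Subgraphs of small order}\label{sec:small}

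\noindent For the proof of Theorem~1 we need to understand the closed subgraphs of~$G(\Phi)$. Given $M\prec H(\theta)$ with $\Phi\in M$, we consider the formula
\[
\Phi^M:=\{\,C\cap M\mid C\in\Phi\cap M\,\}.
\]
It has fewer clauses than $\Phi$, but also fewer literals in each clause.

\begin{lemma}\label{lem:trace}
Let $\Phi$ be a formula, let $G=G(\Phi)$, and let $\Phi\in M\prec H(\theta)$. If $\Phi^M$ is satisfiable, then $G[V(G)\cap M]$ has both an end-faithful spanning tree and a rayless spanning tree.
\end{lemma}

\begin{proof}
Write $X=X(\Phi)$ and $\cE=\cE(\Phi)$. A finite set or sequence lies in $M$ if and only if all its entries do. Hence $V(G)\cap M=(\cE\cap M)^{<\omega}\times(X\cap M)$. By elementarity, $X\cap M$ and the sets $E\cap M$ with $E\in\cE\cap M$ are infinite. So $G[V(G)\cap M]$ is the layered graph of the set system
\[
\big(X\cap M,\;(E\cap M)_{E\in\cE\cap M}\big).
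\]
By Theorem~\ref{thm:layered} it suffices to find a cofinal colouring of this system.

As $\Phi^M$ is satisfiable, there is a selection $w$ for $\Phi\cap M$ with all its values in~$M$. Every weight $(F,g)\in X\cap M$ has $F\subset\Phi\cap M$, so we may define $c(F,g):=g(w\rest F)$. Let $E\in\cE\cap M$ and $k\in\N$. By elementarity, a support $F$ as in~\eqref{eq:heavy} can be found in~$M$. The map $p:=w\rest F$ is finite and has all its arguments and values in~$M$, so $p\in P(F)\cap M$. By elementarity again, there is a weight $(F',g)\in E\cap M$ with $F'\subset F$ and $g(p\rest F')\ge k$. Thus $c$ is unbounded on $E\cap M$.
\end{proof}

The formula in the next lemma says that some element of $V_\beta$ has a subset that is missing from~$V_\beta$. It is a propositional version of the second-order description of the sets $V_\beta$ that Magidor used in~\cite{Magidor}.

\begin{lemma}\label{lem:formula}
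For every limit ordinal $\beta>\omega$ there is an unsatisfiable formula $\Phi$ that has an infinite clause and the following property. If $\beta,\Phi\in M\prec H(\theta)$ and $\Phi^M$ is unsatisfiable, then $M\cap V_\beta$ is the range of an elementary embedding $V_\alpha\to V_\beta$ for some ordinal~$\alpha$.
\end{lemma}

\begin{proof}
We use variables $a_x:=(0,x)$ and $b_x:=(1,x)$ for all $x\in V_\beta$. Let $\Phi$ consist of the infinite clause $C^*:=\{\,a_x\mid x\in V_\beta\,\}$ and the clauses
\[
C_{x,z}:=\{\neg a_x\}\cup\{\,b_y\mid y\in x\setminus z\,\}\cup\{\,\neg b_y\mid y\in x\cap z\,\}\qquad(x,z\in V_\beta).
\]
An assignment that satisfies $C^*$ makes some $a_x$ true. Then $z:=\{\,y\in x\mid b_y\text{ is true}\,\}$ lies in~$V_\beta$, and all the literals in $C_{x,z}$ are false. So $\Phi$ is unsatisfiable.

Let $M$ be as in the statement and put $N:=M\cap V_\beta$. Then $N\prec V_\beta$, and the clauses in $\Phi\cap M$ are $C^*$ and the $C_{x,z}$ with $x,z\in N$. We claim that
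\begin{equation}\label{eq:full}
\text{for all $x\in N$ and $A\subset x\cap N$ there is some $z\in N$ with $A=x\cap z\cap N$.}
\end{equation}
Suppose that $x$ and $A$ form a counterexample. Make $a_x$ true, make $b_y$ true for all $y\in A$, and make all other variables false. This assignment satisfies $C^*\cap M$, and it satisfies $C_{x',z}\cap M$ for all $x',z\in N$ with $x'\neq x$. For every $z\in N$ there is some $y\in x\cap N$ that lies in exactly one of $A$ and~$z$. If $y\in A\setminus z$, then $b_y$ is a true literal in $C_{x,z}\cap M$. If $y\in z\setminus A$, then $\neg b_y$ is one. So $\Phi^M$ is satisfiable, contrary to our assumption. This proves~\eqref{eq:full}.

Let $\pi\colon N\to\bar N$ be the transitive collapse. For $x\in N$, every subset of $\pi(x)$ has the form $\pi[A]$ with $A\subset x\cap N$. By~\eqref{eq:full} it equals $\pi(x\cap z)$ for some $z\in N$. Thus $\bar N$ contains all subsets of each of its elements.

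The ordinals in $\bar N$ form a limit ordinal~$\alpha$. Like~$V_\beta$, the structure $\bar N$ satisfies the statements that the sequence $(V_\xi)_{\xi\le\gamma}$ exists for every ordinal $\gamma$ and that every set lies in some~$V_\gamma$. Since $\bar N$ is transitive and computes power sets correctly, it computes these sequences correctly. Hence $\bar N=\bigcup_{\gamma<\alpha}V_\gamma=V_\alpha$, and $\pi^{-1}$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Assume first that (i) or (ii) holds for all infinitely connected graphs. To prove~(iii), we verify the hypothesis of Theorem~\ref{thm:magidor}. Let an ordinal $\eta\ge\kappa$ be given. Put $\beta:=\eta+\omega$, let $\Phi$ be the formula from Lemma~\ref{lem:formula}, and let $G:=G(\Phi)$. By Theorem~\ref{thm:sat}, the graph $G$ is infinitely connected and has neither an end-faithful nor a rayless spanning tree.

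Consider the operations on $V(G)$ that Lemma~\ref{lem:skolem} provides for the parameters $\eta$, $\beta$ and~$\Phi$. By our assumption, there is a non-empty set $W\subset V(G)$ of size less than~$\kappa$, closed under these operations, such that $G[W]$ lacks one of the two kinds of spanning tree. We have $W=M\cap V(G)$ for some $M\prec H(\theta)$ with $\eta,\beta,\Phi\in M$ and $|M|<\kappa$.

By Lemma~\ref{lem:trace}, the formula $\Phi^M$ is unsatisfiable. So Lemma~\ref{lem:formula} yields an elementary embedding $j\colon V_\alpha\to V_\beta$ with range $M\cap V_\beta$. Here $\alpha<\kappa$, because $|V_\alpha|\le|M|<\kappa$. As $\eta\in M$, we have $\eta=j(\xi)$ for some $\xi<\alpha$. Then $j(V_\xi)=V_\eta$, and $j$ restricts to an elementary embedding $V_\xi\to V_\eta$. Now (iii) follows from Theorem~\ref{thm:magidor}.

The converse is a standard reflection argument. Let $\delta\le\kappa$ be supercompact. Let $G$ be a connected graph, and suppose that the operations $f_0,f_1,\dots$ witness that almost all subgraphs of $G$ of order less than $\kappa$ have an end-faithful spanning tree. Take an embedding $j$ into a class $N$ as in the definition of supercompactness, for $\lambda:=|V(G)|+\delta$.

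The set $W:=j[V(G)]$ lies in~$N$, and in $N$ it has size at most $\lambda<j(\delta)\le j(\kappa)$. The embedding sends the sequence $(f_n)_{n\in\N}$ to $(j(f_n))_{n\in\N}$, and $W$ is closed under every~$j(f_n)$. By elementarity, $N$ contains a tree that it regards as an end-faithful spanning tree of $j(G)[W]$. The definition of such a tree quantifies only over rays and countable systems of paths, and $N$ contains all of these. So the tree really is an end-faithful spanning tree of $j(G)[W]$. Since $j(G)[W]$ is isomorphic to~$G$, this proves~(i). The same argument with rayless spanning trees proves~(ii).
\end{proof}

\section{Obstructions}\label{sec:analytic}

\noindent In this section we prove Theorem~2, starting with the definitions it needs.

A \emph{cube} is a space $2^K$ with $|K|=\fc$, in which a basic open set is obtained by prescribing the values of countably many coordinates. A cube has exactly $\fc$ basic open sets, and all of them are closed. We regard a product of at most $\fc$ cubes as a cube again, indexed by the disjoint union of the index sets. The graphs on a fixed set of $\fc$ vertices form a cube, with one coordinate for each pair of vertices.

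The \emph{Borel} sets of a cube $Z$ are generated from the basic open sets by complements and by unions of at most $\fc$ sets. A subset of $Z$ is \emph{analytic} if it is the projection of a Borel subset of $Z\times Z'$ for some cube~$Z'$. Open and closed sets are Borel, so continuous preimages of Borel or analytic sets are again Borel or analytic, respectively. An analytic set is \emph{complete} if every analytic subset of a cube is its preimage under some continuous map.

Under the continuum hypothesis, these are the usual notions of descriptive set theory at~$\omega_1$; see~\cite{MV}. The following two facts are well known in that setting, and their usual proofs do not need the continuum hypothesis.

\begin{lemma}\label{lem:dst}
\leavevmode
\begin{enumerate}
\item Every analytic subset of a cube $Z$ is the projection of a closed subset of $Z\times Z$.
\item There is an analytic set whose complement is not analytic.
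\end{enumerate}
\end{lemma}

\begin{proof}
(i) All cubes are homeomorphic, so we may use any cube as the second factor. The class of projections of closed sets contains the basic open sets and their complements, and it is closed under projections. It therefore suffices to show that it is closed under intersections and unions of $\fc$ sets. Let $A_i$ be the projection of a closed set $D_i$ for every $i\in 2^{\N}$. Then $\bigcap_iA_i$ and $\bigcup_iA_i$ are the projections of
\[
\{\,(z,(w_i)_i)\mid(z,w_i)\in D_i\text{ for all }i\,\}\qquad\text{and}\qquad\{\,(z,(i,w))\mid(z,w)\in D_i\,\}.
\]
The first set is an intersection of closed sets. The second is closed because prescribing the countably many coordinates of $i$ is an open condition.

(ii) Let $Z=2^K$, and list the basic open sets of $Z\times Z$ as $(O_k)_{k\in K}$. For $y\in Z$ let $D_y$ be the complement of $\bigcup\{\,O_k\mid y(k)=1\,\}$. Every closed subset of $Z\times Z$ has this form. The set $\{\,(y,w)\mid(y,w)\in D_y\,\}$ is closed, so its projection $A$ is analytic. If $Z\setminus A$ were analytic, then by~(i) it would be the projection of some~$D_y$. This $y$ would lie in $A$ if and only if it did not.
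\end{proof}

\begin{proof}[Proof of Theorem~2]
There are only $\fc$ countable graphs on our fixed vertex set, and containing a given one of them is a basic open condition. The statements that $T$ is an end-faithful spanning tree of~$G$, and that $T$ is a rayless spanning tree of~$G$, quantify only over vertices, edges, cycles, paths, rays and countable systems of paths. So they define Borel sets of pairs $(G,T)$, and both sets in the theorem are analytic.

To prove completeness, let $A\subset 2^K$ be analytic. By Lemma~\ref{lem:dst}~(i), it is the projection of a closed set $D\subset 2^K\times2^{K'}$, where $K'$ is a disjoint copy of~$K$. Introduce a variable $v_k$ for every $k\in K\cup K'$. Every basic open set that avoids $D$ is given by a countable partial map $u$ from $K\cup K'$ to~$2$. For each such $u$ form the clause
\[
\{\,\neg v_k\mid u(k)=1\,\}\cup\{\,v_k\mid u(k)=0\,\}.
\]
An assignment satisfies all these clauses if and only if it describes a point of~$D$. Let $\Psi$ consist of these clauses and one countably infinite clause made of new variables. For $z\in2^K$ put
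\[
\Phi_z:=\Psi\cup\big\{\,\{v_k\}\;\big|\;k\in K,\ z(k)=1\,\big\}\cup\big\{\,\{\neg v_k\}\;\big|\;k\in K,\ z(k)=0\,\big\}.
\]
Then $\Phi_z$ is satisfiable if and only if $z\in A$.

We now modify the graphs $G(\Phi_z)$ so that they all have the same set of $\fc$ vertices. Let $\Phi:=\bigcup_z\Phi_z$ and $X:=X(\Phi)$. The formula $\Phi$ has $\fc$ clauses, all of them countable, so $|X|=\fc$. Let $I$ be the set of all countably infinite heavy subsets of~$X$; it has size $\fc$ as well. For $E\in I$ and $z\in2^K$ put
\[
E^z:=\begin{cases}E&\text{if }E\subset X(\Phi_z),\\E_0&\text{otherwise.}\end{cases}
\]
Let $G_z$ be the layered graph of the set system $\cH_z:=(X,(E^z)_{E\in I})$. Its vertex set $I^{<\omega}\times X$ has size $\fc$ and does not depend on~$z$, so we may identify it with our fixed vertex set.

The supports of the weights in a set $E\in I$ contain only countably many clauses altogether, and whether a given clause lies in $\Phi_z$ depends on at most one coordinate of~$z$. Hence $E^z$ depends on a fixed countable set of coordinates of~$z$. The same is then true for the adjacency of any two given vertices in~$G_z$. So the map $z\mapsto G_z$ is continuous.

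We claim that $\cH_z$ has a cofinal colouring if and only if $z\in A$. If $z\in A$, take a selection $w$ for $\Phi_z$ and extend $c_w$ from $X(\Phi_z)$ to $X$ arbitrarily. Every $E^z$ is a heavy subset of $X(\Phi_z)$, so this map is unbounded on every $E^z$ by Lemma~\ref{lem:forward}.

Conversely, suppose that $\cH_z$ has a cofinal colouring. By Lemma~\ref{lem:colourings}~(ii), some map $c\colon X\to\N$ is unbounded on every~$E^z$. Let $E\subset X(\Phi_z)$ be infinite and heavy. As all the sets $P(F)$ with finite $F\subset\Phi_z$ are countable, countably many weights from $E$ suffice to witness~\eqref{eq:heavy} for all~$k$. So $E$ has a subset $E'\in I$. Then $(E')^z=E'$, and hence $c$ is unbounded on~$E$. By Lemma~\ref{lem:backward}, the formula $\Phi_z$ is satisfiable, that is, $z\in A$.

By the claim and Theorem~\ref{thm:layered}, the set $A$ is the preimage under $z\mapsto G_z$ of either of the two sets in the theorem. So both are complete. If the complement of one of them were analytic, then the complement of every analytic set would be analytic, contradicting Lemma~\ref{lem:dst}~(ii).
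\end{proof}

\section{Local ranks}\label{sec:ranks}

\noindent Before we can prove Theorem~3 we must say what a rank is. All graphs in this section are connected, and $\kappa$ is an infinite cardinal.

A \emph{rank scheme} specifies, for every graph~$G$, which finite sequences of vertex sets of $G$ are \emph{admissible}. Recursively, a sequence $p$ of even length has \emph{rank at most}~$\alpha$ if there is a set $X$ such that $p\cat X$ is admissible and every admissible sequence $p\cat X\cat Y$ has rank at most $\gamma$ for some $\gamma<\alpha$. The graph $G$ \emph{has a rank} if the empty sequence has one.

For example, let $\cI$ be an ideal of vertex sets of~$G$. Declare $(X_1,Y_1,X_2,\dots)$ admissible if every $X_i$ lies in $\cI$ and every $Y_i$ consists of a single vertex of $C_{i-1}-X_i$. Here $C_0=G$, and $C_i$ is the component of $C_{i-1}-X_i$ that contains this vertex. The resulting rank is the $\cI$-rank of~\cite{BK}. The finite sets give Schmidt's rank, the sets of size less than $\kappa$ give the $\kappa$-rank, and the normally spanned sets give the normal rank.

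Call a vertex set \emph{$\kappa$-small} if it is a union of at most $\kappa$ dispersed sets. This includes all sets of size at most $\kappa$ and, by Theorem~\ref{thm:jung}, all normally spanned sets. We describe what can be seen by inspecting such sets in terms of back-and-forth systems, following Karp~\cite{Karp}. A \emph{$\kappa$-resemblance} from $G$ to $G'$ is a non-empty set $\cR$ of isomorphisms $G[A]\to G'[A']$, with $A$ and $A'$ both $\kappa$-small, such that for every $f\in\cR$:
\begin{itemize}
\item every $\kappa$-small set of $G$ is included in the domain of some extension of $f$ in~$\cR$;
\item every $\kappa$-small set of $G'$ is included in the range of some extension of $f$ in~$\cR$.
\end{itemize}
A rank scheme is \emph{$\kappa$-local} if it satisfies two conditions.
\begin{enumerate}[label=(L\arabic*)]
\item All the sets in an admissible sequence are $\kappa$-small.
\item If $f$ belongs to a $\kappa$-resemblance from $G$ to $G'$ and $X_1,\dots,X_n$ are subsets of its domain, then $(X_1,\dots,X_n)$ is admissible in $G$ if and only if $(f[X_1],\dots,f[X_n])$ is admissible in~$G'$.
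\end{enumerate}
A \emph{local rank} is the rank given by a scheme that is $\kappa$-local for some~$\kappa$.

Condition (L2) holds for every rule that alternately quantifies over $\kappa$-small sets and then tests the isomorphism type of the subgraph they induce, with these sets marked. Indeed, each quantifier is matched by extending~$f$. For instance, paths and combs are $\kappa$-small. So $f$ preserves whether two vertices lie in the same component of $G-X$, and whether a subset of its domain is dispersed. By Theorem~\ref{thm:jung}, it also preserves whether such a subset is normally spanned. Hence the three ranks above are local.

\begin{lemma}\label{lem:invariant}
Fix a $\kappa$-local rank scheme. If there is a $\kappa$-resemblance from $G$ to~$G'$ and $G$ has a rank, then $G'$ has a rank.
\end{lemma}

\begin{proof}
Let $\cR$ be the resemblance. We show by induction on $\alpha$ that if $f\in\cR$, and $p$ is a sequence of subsets of its domain that has rank at most $\alpha$ in~$G$, then $f[p]$ has rank at most $\alpha$ in~$G'$.

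Let $X$ witness that $p$ has rank at most~$\alpha$. By~(L1), some extension $g\in\cR$ of $f$ is defined on~$X$. By~(L2), the sequence $g[p\cat X]$ is admissible. Suppose that $g[p\cat X]\cat Y'$ is admissible too. Then some extension $h\in\cR$ of $g$ has $Y'$ in its range. The sequence $p\cat X\cat h^{-1}[Y']$ is admissible by~(L2), so it has rank less than~$\alpha$. By the induction hypothesis, so does its image $g[p\cat X]\cat Y'$.
\end{proof}

\begin{theorem}\label{thm:twins}
For every infinite cardinal $\kappa$ there are infinitely connected graphs $G'$ and $G$ with a $\kappa$-resemblance from $G'$ to $G$ such that $G'$ has both an end-faithful spanning tree and a rayless spanning tree, while $G$ has neither.
\end{theorem}

\begin{proof}
Put $\lambda:=2^{2^\kappa}$, so that $\lambda^{2^\kappa}=\lambda$. Let $X$ be a set of size~$\lambda^+$, let $\cE$ be the set of all its subsets of size~$\lambda$, and let $G$ be the layered graph of $(X,\cE)$.

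Suppose that $f\colon X\to\beta$ is a cofinal colouring of $(X,\cE)$. Then $\beta$ has cofinality at most~$\lambda$, so $f$ is bounded below $\beta$ on some set of size~$\lambda^+$. This set includes a member of~$\cE$, a contradiction. By Theorem~\ref{thm:layered}, the graph $G$ has neither kind of spanning tree.

Every permutation $\sigma$ of $X$ induces an automorphism of~$G$, namely
\[
\big((E_1,\dots,E_n),x\big)\mapsto\big((\sigma[E_1],\dots,\sigma[E_n]),\sigma(x)\big).
\]
Let $\Gamma$ be the group of these automorphisms. We claim that $\Gamma$ has at most $\lambda$ orbits on the $\kappa$-sequences of vertices of~$G$. Such a sequence is described by the length $n$ belonging to each of its vertices, together with a family of $\kappa$ subsets of $X$ that lists the sets $E_1,\dots,E_n,\{x\}$ for each vertex. The Venn diagram of this family divides $X$ into $2^\kappa$ cells, some possibly empty, and there are at most $\lambda$ possibilities for the cardinality of a cell. If two sequences have the same lengths and corresponding cells have the same cardinality, then a permutation of $X$ maps one sequence to the other. So there are at most $2^\kappa\cdot\lambda^{2^\kappa}=\lambda$ orbits, as claimed.

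Let $A$ be a set of at most $\kappa$ vertices. By prefixing sequences with a fixed enumeration of~$A$, we see that the pointwise stabiliser of $A$ in $\Gamma$ also has at most $\lambda$ orbits on $\kappa$-sequences. Choosing one sequence from each orbit, we obtain a set $A^+$ of at most $\lambda$ vertices such that
\begin{equation}\label{eq:move}
\text{every set of at most $\kappa$ vertices is mapped into $A^+$ by some $\tau\in\Gamma$ that fixes $A$ pointwise.}
\end{equation}

Since $\lambda^\kappa=\lambda$, closing off in $\kappa^+$ steps yields non-empty sets $X'\subset X$ and $\cE'\subset\cE$ of size at most $\lambda$ with two properties. First, every $E\in\cE'$ is a subset of~$X'$. Second, the vertex set $W:=(\cE')^{<\omega}\times X'$ includes $A^+$ for every $A\subset W$ with $|A|\le\kappa$. The graph $G':=G[W]$ is the layered graph of $(X',\cE')$. This set system has at most $\lambda$ members, each of size~$\lambda$. By Lemma~\ref{lem:colourings}~(i) and Theorem~\ref{thm:layered}, the graph $G'$ has both kinds of spanning tree.

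Both graphs are infinitely connected, so their $\kappa$-small sets are just the sets of size at most~$\kappa$. Let $\cR$ consist of all restrictions $\sigma\rest A$ with $\sigma\in\Gamma$, $A\subset W$ and $|A|\le\kappa$. To enlarge the domain of $\sigma\rest A$, we restrict $\sigma$ to a larger set. To enlarge its range by a set $B\subset V(G)$ of size at most~$\kappa$, we use~\eqref{eq:move} to find $\tau\in\Gamma$ that fixes $A$ pointwise and maps $\sigma^{-1}[B]$ onto a set $B'\subset A^+\subset W$. Then $(\sigma\tau^{-1})\rest(A\cup B')$ lies in~$\cR$, extends $\sigma\rest A$, and has $B$ in its range. So $\cR$ is a $\kappa$-resemblance from $G'$ to~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~3]
Given a $\kappa$-local rank scheme, take $G'$ and $G$ from Theorem~\ref{thm:twins}. If the scheme characterised either property, then $G'$ would have a rank and $G$ would not. This contradicts Lemma~\ref{lem:invariant}.
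\end{proof}

The two graphs in Theorem~\ref{thm:twins} also have the same induced subgraphs, topological minors and minors of order at most~$\kappa$. So no combination of required and forbidden substructures of bounded order solves Halin's problem either, whether or not supercompact cardinals exist.

\section*{Outlook}

\noindent The graphs behind our three theorems contain uncountable complete subgraphs, and Theorem~1 uses members of very different sizes. Halin's problem may well become local at a much smaller cardinal for graphs that are sparse in a strong sense.

\begin{problem}
For which cardinals $\kappa$ does statement~\emph{(i)} of Theorem~1 hold for all graphs without an uncountable complete minor? Does Theorem~2 hold for these graphs?
\end{problem}

Theorem~\ref{thm:layered} turns every set system $(X,(E_i)_{i\in I})$ without a cofinal colouring into a counterexample to Halin's conjecture of order $|X|+|I|$. We do not know whether the smallest counterexamples arise in this way.

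\begin{problem}
Is the least order of a connected graph without an end-faithful spanning tree equal to the least value of $|X|+|I|$ for a set system without a cofinal colouring?
\end{problem}

\end{document}
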